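\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}

\title{\large\bf A nearly linear bound for the local version of\\ Smith's conjecture on longest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith's conjecture states that two longest cycles in a $k$-connected graph have at least $k$ common vertices. Its local version asks how many vertices are needed, in an arbitrary graph, to separate two longest cycles that meet in $m$ vertices. At least $m$ are needed, and a series of papers has lowered the exponent in the upper bound from $2$ to $11/8$. We prove that $O(m\log^4m)$ vertices suffice, so the correct exponent is $1$. The proof reduces the question to a reachability problem in an acyclic digraph.
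\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be subgraphs of a finite simple graph $G$. An \emph{$(X,Y)$-path} is a path whose first vertex is its only vertex in $X$ and whose last vertex is its only vertex in $Y$. In particular, a common vertex of $X$ and $Y$ is an $(X,Y)$-path of length zero. A vertex set \emph{separates} $X$ and $Y$ if it meets every $(X,Y)$-path. By Menger's theorem, the least size of such a set equals the largest number of pairwise vertex-disjoint $(X,Y)$-paths. For us $X$ and $Y$ are always cycles, and logarithms are to base $2$.

The way in which longest cycles meet is an old subject. Two longest cycles of a $2$-connected graph share at least two vertices, and Babai~\cite{Babai} used the corresponding fact for $3$-connected graphs to find long cycles in vertex-transitive graphs. A conjecture attributed to Smith predicts the general pattern.

\begin{conjecture}[Smith, see \cite{Gr}]\label{conj:smith}
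For $k\ge2$, every two longest cycles of a $k$-connected graph have at least $k$ common vertices.
\end{conjecture}

This is known for $k\le8$ \cite{Gr,ST}. For general $k$, Burr and Zamfirescu obtained the bound $\sqrt k-1$ (see \cite{CFG}). It was raised to $\Omega(k^{3/5})$ by G.~Chen, Faudree and Gould~\cite{CFG}, to $\Omega(k^{5/8})$ by Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY}, to $\Omega(k^{2/3})$ by Ma and Zhao~\cite{MZ}, and to $\Omega(k^{8/11})$ by D.~Chen~\cite{Chen}. These proofs examine the union of two longest cycles and show that few disjoint paths can run between them. Ma and Xu~\cite{MX} proposed the study of the same union as an application of their proof of Voss's conjecture on bridges. Recently Ma, Ning and Zhao~\cite{MNZ} proved the linear bound $k/600$ by a different method, which uses the connectivity of the whole graph.

Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS} singled out the function that the earlier proofs estimate.

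\begin{definition}
Let $s(m)$ be the least integer such that, in every graph, any two longest cycles with at most $m$ common vertices can be separated by at most $s(m)$ vertices.
\end{definition}

An upper bound on $s(m)$ gives a lower bound in Conjecture~\ref{conj:smith}. It also applies to graphs of small connectivity, about which the conjecture says little. The sublinear bounds listed above correspond to the exponents $2$, $5/3$, $8/5$, $3/2$ and $11/8$ for $s(m)$. As far as we know, the method of \cite{MNZ} gives no bound on $s(m)$. It was suggested in \cite{BCPS} that the true growth may be linear.

\begin{problem}[Local version of Smith's conjecture \cite{BCPS}]\label{prob:local}
Is $s(m)=O(m)$?
\end{problem}

No smaller order is possible. The graph $K_{m,2m}$ has two longest cycles with exactly $m$ common vertices, so $s(m)\ge m$. This inequality can be strict. In the Petersen graph, take two $9$-cycles that miss the two ends of an edge. They share eight vertices and are joined by nine disjoint paths.

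Our main result answers Problem~\ref{prob:local} up to a polylogarithmic factor.

\begin{theorem}\label{thm:main}
For every $m\ge2$, we have $s(m)\le 2\cdot10^8\,m\log^4m$.
\end{theorem}

Thus $s(m)=m^{1+o(1)}$. We do not obtain a linear bound, and for $k$-connected graphs the theorem of \cite{MNZ} is stronger than what follows from ours. Theorem~\ref{thm:main}, however, needs no assumption on the graph. We have not optimized its constant.

The proof separates two questions: whether a rerouting of a cycle gains length, and whether it produces a single cycle. We first pass to an arrangement of paths in which every rerouting gains length. To describe it, let $X$ and $Y$ be cycles with $M=V(X)\cap V(Y)\neq\emptyset$. The components of $X-M$ and of $Y-M$ are paths, called the \emph{segments} of $X$ and of $Y$. A \emph{link} is an $(X,Y)$-path of positive length. A link $\ell$ has one end $x(\ell)$ in a segment of $X$ and one end $y(\ell)$ in a segment of $Y$, and is otherwise disjoint from $X\cup Y$.

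If two links $\ell,\ell'$ end in the same segment of $X$, let $d_X(\ell,\ell')$ be the distance between $x(\ell)$ and $x(\ell')$ along that segment. The \emph{$X$-span} of a set of links ending in one segment of $X$ is the smallest subpath of that segment containing their ends. We define $d_Y$ and $Y$-spans in the same way.

\begin{definition}\label{def:frame}
An {\bf $X$-frame} is a set $\F$ of pairwise disjoint links, together with a partition of $\F$ into {\bf rows}, a partition of $\F$ into {\bf columns}, and a function $a:\F\to[0,\infty)$, such that the following hold.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The links of each row end in one segment of $X$, and different rows have disjoint $X$-spans. The links of each column end in one segment of $Y$, and different columns have disjoint $Y$-spans.
\item\label{F2} $d_X(\ell,\ell')\le a(\ell)+a(\ell')$ for distinct links $\ell,\ell'$ in a common row.
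\item\label{F3} $d_Y(\ell,\ell')\ge a(\ell)+a(\ell')$ for distinct links $\ell,\ell'$ in a common column.
\end{enumerate}
A {\bf $Y$-frame} is defined by exchanging the roles of $X$ and $Y$.
\end{definition}

Conditions \ref{F2} and \ref{F3} will ensure that the length gained along columns pays for the length skipped along rows. Frames on a longest cycle turn out to be sparse.

\begin{theorem}\label{thm:frame}
Let $X$ be a longest cycle of $G$ and let $Y$ be a cycle meeting $X$. Suppose that an $X$-frame has $n$ links, $p$ rows and $q$ columns, and that $\lambda$ is a positive integer with $2^\lambda\ge2n$. Then
\[
n\le32\lambda^2p+64\lambda^2q.
\]
\end{theorem}

We now deduce the main theorem from this statement.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:frame}.}
Let $X$ and $Y$ be longest cycles of $G$, and suppose that $M=V(X)\cap V(Y)$ has at most $m$ vertices. If $M=\emptyset$, then there are no two disjoint $(X,Y)$-paths, because together with the longer arcs of $X$ and $Y$ between their ends they would form a longer cycle. So assume $M\ne\emptyset$. Each of $X$ and $Y$ then has at most $m$ segments. Take a largest family of disjoint $(X,Y)$-paths. At most $m$ of them have length zero. The others are links; let $t$ be their number. By Menger's theorem it suffices to bound $m+t$.

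We begin with the standard observation (see \cite{CFG}) that
\begin{equation}\label{eq:simple}
\text{no two of these links join the same pair of segments.}
\end{equation}
Indeed, suppose that $\ell$ and $\ell'$ do. By symmetry we may assume $d_X(\ell,\ell')\le d_Y(\ell,\ell')$. In $X$, replace the part of the segment between $x(\ell)$ and $x(\ell')$ by the path formed by $\ell$, $\ell'$ and the part of the segment of $Y$ between them. This gives a longer cycle, a contradiction. In particular $t\le m^2$. Put
\[
\lambda=\lceil\log(2m^2)\rceil\le4\log m\qquad\text{and}\qquad w=384\lambda^2.
\]

In each segment of $X$, list the links in the order of their ends and cut the list into consecutive groups of $2w$, discarding fewer than $2w$ links. Each group consists of two halves of $w$ consecutive links. Call the half with the shorter $X$-span a \emph{window}, breaking ties arbitrarily, and discard the other half. If $n_0$ links remain, then there are $n_0/w$ windows and
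\begin{equation}\label{eq:t}
t\le2n_0+2wm.
\end{equation}
A window contains one of the two extreme links of its group, say $f$. For each link $\ell$ of the window put $a(\ell)=d_X(\ell,f)$, so that $a(f)=0$. The span of the discarded half has length at least $a(\ell)$. Hence $x(\ell)$ is at distance at least $a(\ell)$ from both ends of the $X$-span of its group. For distinct remaining links $\ell,\ell'$ ending in one segment of $X$, it follows that
\begin{align}
d_X(\ell,\ell')&\le a(\ell)+a(\ell')&&\text{if they lie in the same window,}\label{eq:Xnear}\\
d_X(\ell,\ell')&\ge a(\ell)+a(\ell')&&\text{if they lie in different windows.}\label{eq:Xfar}
\end{align}

Next, in each segment of $Y$, list the remaining links in the order of their ends. Cut the list into consecutive \emph{blocks} of $w$ links, allowing the last block to be smaller. There are at most $n_0/w+m$ blocks. Let $\ell$ lie in a block with first link $g_1$ and last link $g_2$. Put $\ell$ into the class $\N_1$ if $d_Y(\ell,g_1)<a(\ell)$. If this fails and $d_Y(\ell,g_2)<a(\ell)$, put it into $\N_2$. Otherwise put it into $\N_0$. For distinct links $\ell,\ell'\in\N_i$ ending in one segment of $Y$, we have
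\begin{align}
d_Y(\ell,\ell')&\ge a(\ell)+a(\ell')&&\text{if $i=0$ and they lie in different blocks,}\label{eq:Yfar}\\
d_Y(\ell,\ell')&\le a(\ell)+a(\ell')&&\text{if $i\in\{1,2\}$ and they lie in the same block.}\label{eq:Ynear}
\end{align}
Choose $i$ with $|\N_i|\ge n_0/3$. We construct a random frame from $\N_i$.
\begin{itemize}
\item Suppose $i=0$. Select each window independently with probability $1/w$. From each block that contains a link of $\N_0$ lying in a selected window, keep one such link. Partition the kept links into rows by windows and into columns by segments of $Y$. By \eqref{eq:Xnear} and \eqref{eq:Yfar}, this is an $X$-frame.
\item Suppose $i\in\{1,2\}$. Select each block independently with probability $1/w$. From each window that contains a link of $\N_i$ lying in a selected block, keep one such link. Partition the kept links into rows by blocks and into columns by segments of $X$. By \eqref{eq:Ynear} and \eqref{eq:Xfar}, this is a $Y$-frame.
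\end{itemize}
Let the frame have $n$ links, $p$ rows and $q$ columns. In both cases $q\le m$ and $\mathbb E\,p\le(n_0/w+m)/w$. By \eqref{eq:simple}, a window and a block share at most one link. So a block in the first case, or a window in the second, that contains $j\le w$ links of $\N_i$ contributes a kept link with probability
\[
1-\Bigl(1-\frac1w\Bigr)^j\ge\frac jw-\binom j2\frac1{w^2}\ge\frac j{2w}.
\]
Hence $\mathbb E\,n\ge n_0/(6w)$.

Both cycles are longest and $n\le m^2$, so Theorem~\ref{thm:frame} applies to every outcome. Taking expectations and multiplying by $w$, we get
\[
\frac{n_0}6\le32\lambda^2\Bigl(\frac{n_0}w+m\Bigr)+64\lambda^2wm
\le\frac{n_0}{12}+24608\,\lambda^4m.
\]
Thus $n_0\le295296\,\lambda^4m$. By \eqref{eq:t}, we conclude that $m+t\le6\cdot10^5\lambda^4m\le2\cdot10^8\,m\log^4m$. \qed

\medskip
In Section~\ref{sec:monotone} we reduce Theorem~\ref{thm:frame} to a sharper statement about frames whose columns are monotone (Theorem~\ref{thm:monotone}). Section~\ref{sec:prelim} associates a digraph with such a frame and finds a configuration that the digraph cannot contain. Section~\ref{sec:proof} uses this to prove Theorem~\ref{thm:monotone}. Section~\ref{sec:remarks} gives some consequences and an open problem.

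\section{A monotone version of Theorem~\ref{thm:frame}}\label{sec:monotone}

Let $X$ be a longest cycle and let $\F$ be an $X$-frame. If $\F$ has many links, there are many ways to skip parts of rows and travel along columns instead. Each gives a $2$-regular graph with more edges than $X$, and the difficulty is to find a connected one. We shall reroute $X$ separately on the two sides of a row and then combine the results. The two reroutings must not use the same part of a column. We guarantee this by requiring each column to visit the rows in order.

Fix an edge $e_0$ of $X$ incident with a vertex of $M=V(X)\cap V(Y)$, and draw the path $X-e_0$ from left to right. Every segment of $X$ is a subpath of $X-e_0$. We say that a link $\ell$ is \emph{to the left} of a link $\ell'$ if $x(\ell)$ is to the left of $x(\ell')$. By \ref{F1}, the rows are also ordered from left to right. A column is \emph{monotone} if its links are met from left to right when its $Y$-span is traversed in one of the two directions. A frame is \emph{monotone} if all its columns are.

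\begin{theorem}\label{thm:monotone}
Let $X$ be a longest cycle of $G$ and let $Y$ be a cycle meeting $X$. Suppose that a monotone $X$-frame has $n$ links, $p$ rows and $q$ columns, and that $\lambda$ is a positive integer with $2^\lambda\ge2n$. Then
\[
n\le2\lambda p+4\lambda q.
\]
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{thm:frame}, assuming Theorem~\ref{thm:monotone}.}
Put $K=8\lambda$. Cut each column into groups of $K^2$ links that are consecutive along its $Y$-span, discarding fewer than $K^2$ links per column. If there are $q'$ groups, then $n\le K^2(q'+q)$.

The theorem of Erd\H{o}s and Szekeres~\cite{ES} states that every sequence of $(K-1)^2+1$ distinct numbers has a monotone subsequence of length $K$. So each group contains $K$ links that form a monotone column. Take these sets as the new columns, and restrict the rows and the function $a$ to their links. The result is a monotone $X$-frame with $Kq'$ links, $q'$ columns and at most $p$ rows. Theorem~\ref{thm:monotone} gives $Kq'\le2\lambda p+Kq'/2$, that is, $Kq'\le4\lambda p$. Therefore $n\le4\lambda Kp+K^2q=32\lambda^2p+64\lambda^2q$. \qed

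\section{Preliminaries for the proof of Theorem~\ref{thm:monotone}}\label{sec:prelim}

In this section and the next, $X$ is a longest cycle and $\F$ is a monotone $X$-frame. All links considered belong to $\F$. In Section~\ref{sec:digraph} we encode reroutings of $X$ as cycles of an auxiliary digraph. In Section~\ref{sec:forks} we describe a situation in which one of three reroutings must be connected.

\subsection{An auxiliary digraph}\label{sec:digraph}

A row and a column have at most one link in common. Indeed, two common links would satisfy $d_X(\ell,\ell')\le d_Y(\ell,\ell')$ by \ref{F2} and \ref{F3}, and the exchange used for \eqref{eq:simple} would give a longer cycle.

Define a digraph $D$ with vertex set $\F$ and two kinds of arcs.
\begin{itemize}
\item A \emph{row arc} goes from a link to the nearest link on its left in its row.
\item A \emph{column arc} goes from a link to the nearest link on its right in its column.
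\end{itemize}
Each vertex has at most one incoming and one outgoing arc of each kind. A row arc stays within a row and points to the left, while a column arc goes to a row further to the right. Hence $D$ has no directed cycle.

A row arc \emph{represents} the subpath of the $X$-span of the row between the ends of its two links. A column arc likewise represents a subpath of the $Y$-span of the column. By \ref{F1} and monotonicity, no represented subpath has the end of a link as an inner vertex.

Let $T$ be a path or cycle in the underlying graph of $D$. A \emph{run} of $T$ is a maximal nontrivial subpath whose arcs are all of one kind. We call it a \emph{row run} or a \emph{column run} accordingly. A run represents the union of the subpaths represented by its arcs, and distinct runs of $T$ represent vertex-disjoint paths. We say that $T$ \emph{turns} at a link if it has both a row arc and a column arc there.

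Let $S$ be either $X$ or a subpath of $X$ that contains the paths represented by the row runs of $T$. We obtain a subgraph $S_T$ of $G$ from $S$ as follows.
\begin{enumerate}[label=(\arabic*)]
\item Delete the edges and inner vertices of the paths represented by the row runs of $T$.
\item Add the paths represented by the column runs of $T$.
\item Add the links at which $T$ turns.
\end{enumerate}

\begin{lemma}\label{lem:gain}
For every cycle $F$ in the underlying graph of $D$, the graph $X_F$ is disconnected.
\end{lemma}

\begin{proof}
The arcs of one kind form disjoint paths in $D$. So $F$ has runs of both kinds, and they alternate along $F$. The ends of the runs are exactly the links at which $F$ turns, and each such link is an end of one row run and one column run. The segments of $Y$ are disjoint from $X$, so $X_F$ is $2$-regular.

Let $\sigma$ be the sum of $a(\ell)$ over the links $\ell$ at which $F$ turns. By \ref{F2}, step (1) deletes at most $\sigma$ edges. By \ref{F3}, step (2) adds at least $\sigma$ edges. Step (3) adds at least one more. Thus $X_F$ has more edges than the longest cycle $X$, and cannot be connected.
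\end{proof}

\subsection{Rerouting along forks}\label{sec:forks}

Let $\ell$ and $\ell'$ be two links of a row $R$, with $\ell$ to the left of $\ell'$. A \emph{left fork} on $\ell,\ell'$ is the union of two directed paths of $D$ that start at a common vertex, have no other vertex in common, end at $\ell$ and $\ell'$ respectively, and each end with a column arc. A \emph{right fork} on $\ell,\ell'$ is the union of two directed paths that start at $\ell$ and $\ell'$ respectively, each start with a column arc, and meet only in their common last vertex.

A fork is a path from $\ell$ to $\ell'$ in the underlying graph of $D$. The inner vertices of a left fork lie in rows to the left of $R$, and those of a right fork lie in rows to the right of $R$. The two directed paths of a fork behave like the vines used by Dirac~\cite{Dirac} and by Bondy and Locke~\cite{BL}. The next lemma shows that, however they interleave, they do not cut off a closed piece of $X$.

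Let $S^0$ be the $X$-span of $R$. Let $S^-$ and $S^+$ be the components of $(X-e_0)-V(S^0)$ to its left and to its right.

\begin{lemma}\label{lem:paths}
If $P$ is a left fork on $\ell,\ell'$, then $S^-_P$ consists of two disjoint paths, whose four ends are $y(\ell)$, $y(\ell')$ and the two ends of $S^-$. The same holds for $S^+_Q$ and the ends of $S^+$ if $Q$ is a right fork on $\ell,\ell'$.
\end{lemma}

\begin{proof}
Reversing the drawing of $X-e_0$ reverses every arc of $D$ and exchanges left and right forks. So it suffices to treat $P$. Let $z$ be the common first vertex of its two directed paths. The two arcs of $P$ leaving $z$ are of different kinds, so $P$ turns at $z$. Hence every run of $P$ is a directed path, directed away from $z$. Also $P$ has a row arc, so the two ends of $S^-$ are distinct.

The four listed vertices have degree $1$ in $S^-_P$, and all other vertices have degree $2$. It remains to show that $S^-_P$ contains no cycle. Suppose that it contains a cycle $Z$. The edges added in steps (2) and (3) form disjoint paths, so $Z$ meets $S^-$. Let $v$ be the rightmost vertex of $S^-$ on $Z$. It has degree $2$ in $S^-_P$, so it is not an end of $S^-$, and both its edges in $S^-_P$ belong to $Z$. By the choice of $v$, the edge of $S^-$ on the right of $v$ must have been deleted. Thus $v=x(g)$, where $g$ is the left end of a row run of $P$.

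Row arcs point to the left, so $g$ is the last vertex of this run. Both directed paths of $P$ end with column arcs, so $P$ continues from $g$ with a column run directed away from $g$. Its other end $g'$ lies to the right of $g$. From $v$, the cycle $Z$ must follow the link $g$ and then the path represented by this run, up to $y(g')$. Since $y(g')$ has degree $2$ in $S^-_P$, the path $P$ turns at $g'$. So $Z$ continues along the link $g'$ to $x(g')$, a vertex of $S^-$ to the right of $v$. This contradicts the choice of $v$.
\end{proof}

\begin{lemma}\label{lem:forks}
No two links of a row have both a left fork and a right fork.
\end{lemma}

\begin{proof}
Suppose that $P$ is a left fork and $Q$ is a right fork on $\ell,\ell'$. Let $T$ be the path of row arcs from $\ell'$ to $\ell$. Then $P$, $T$ and $Q$ are internally disjoint, so any two of them form a cycle in the underlying graph of $D$. Put
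\[
H^-=S^-_P,\qquad H^0=S^0_T\cup\ell\cup\ell',\qquad H^+=S^+_Q.
\]
Each of these graphs consists of two disjoint paths, whose ends are $y(\ell)$, $y(\ell')$ and the two ends of the corresponding path $S^-$, $S^0$ or $S^+$. This is clear for $H^0$, and holds for $H^-$ and $H^+$ by Lemma~\ref{lem:paths}. Any two of the three graphs meet only in $y(\ell)$ and $y(\ell')$. Say that such a graph has \emph{type}
\[
\begin{cases}
\phantom{-}0&\text{if it joins the left end to the right end,}\\
\phantom{-}1&\text{if it joins the left end to $y(\ell)$,}\\
-1&\text{if it joins the left end to $y(\ell')$.}
\end{cases}
\]
Since $\ell$ is to the left of $\ell'$, the graph $H^0$ has type $1$.

Let $F$ be the union of two of $P,T,Q$, and let $H$ and $H'$ be the two corresponding graphs. Then $X_F$ consists of $H$, $H'$, the remaining one of $S^-,S^0,S^+$, and the three edges of $X$ between these three paths. In $X_F$, the left end of $H$ is joined to the right end of $H'$, and the right end of $H$ to the left end of $H'$, by paths internally disjoint from $H\cup H'$.

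Contract these two paths. Then $H$ and $H'$ define two perfect matchings on the same four points. The matchings coincide exactly when the two types are $0,0$ or $1,-1$, that is, when they sum to zero. If the matchings differ, their union is a $4$-cycle, and $X_F$ is connected. By Lemma~\ref{lem:gain}, any two of the three types therefore sum to zero. So all three types are $0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:monotone}}\label{sec:proof}

We may assume $n\ge1$. For a link $\ell$, let $A^*(\ell)$ be the set of links from which $\ell$ can be reached by a directed path of $D$, and let $B^*(\ell)$ be the set of links that can be reached from $\ell$. Both sets include $\ell$. We also need the following subsets.
\begin{itemize}
\item $A(\ell)$ consists of $\ell$ and the links from which there is a directed path to $\ell$ ending with a column arc.
\item $B(\ell)$ consists of $\ell$ and the links to which there is a directed path from $\ell$ starting with a column arc.
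\end{itemize}
All four sets have between $1$ and $n$ elements.

\begin{claim}\label{cl:disjoint}
If $\ell$ and $\ell'$ are distinct links of a row, then $A(\ell)\cap A(\ell')=\emptyset$ or $B(\ell)\cap B(\ell')=\emptyset$.
\end{claim}

\begin{proof}
Let $R$ be the row. Apart from $\ell$ itself, every member of $A(\ell)$ lies in a row to the left of $R$, and the same holds for $\ell'$. Suppose that $A(\ell)\cap A(\ell')\ne\emptyset$, and let $z$ be its last member in a topological order of the acyclic digraph $D$. Then $z\notin R$. Take directed paths from $z$ to $\ell$ and to $\ell'$, each ending with a column arc. Each meets $R$ only in its last vertex. Any common vertex of the two paths belongs to $A(\ell)\cap A(\ell')$, so by the choice of $z$ they meet only in $z$. Thus they form a left fork.

Symmetrically, if $B(\ell)\cap B(\ell')\ne\emptyset$, then there is a right fork on $\ell,\ell'$. The claim now follows from Lemma~\ref{lem:forks}.
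\end{proof}

Call a link $\ell$ \emph{expanding} if $|A^*(\ell)|\ge\frac32|A(\ell)|$ or $|B^*(\ell)|\ge\frac32|B(\ell)|$. We count the expanding links by columns and the others by rows.

\begin{claim}\label{cl:column}
Each column contains at most $4\lambda$ expanding links.
\end{claim}

\begin{proof}
Let $\ell_1,\ldots,\ell_r$ be the links of the column from left to right. There is a column arc from $\ell_i$ to $\ell_{i+1}$ for each $i<r$, so
\[
A(\ell_1)\subseteq A^*(\ell_1)\subseteq A(\ell_2)\subseteq A^*(\ell_2)\subseteq\cdots\subseteq A^*(\ell_r).
\]
If $|A^*(\ell_i)|\ge\frac32|A(\ell_i)|$ holds for $j$ indices, then $(3/2)^j\le n$, and hence $j\le2\log n\le2\lambda$. The same argument, read from right to left, applies to $B$ and $B^*$.
\end{proof}

\begin{claim}\label{cl:row}
Each row contains at most $2\lambda$ links that are not expanding.
\end{claim}

\begin{proof}
Put $\rho(\ell)=|B^*(\ell)|/|A^*(\ell)|$, so that $1/n\le\rho(\ell)\le n$. Let $\ell$ and $\ell'$ be two links of the row that are not expanding, with $\ell$ to the left of $\ell'$. There is a directed path from $\ell'$ to $\ell$. Therefore
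\[
A^*(\ell)\supseteq A^*(\ell')\qquad\text{and}\qquad B^*(\ell')\supseteq B^*(\ell).
\]
If $A(\ell)\cap A(\ell')=\emptyset$, then
\[
|A^*(\ell)|\ge|A(\ell)|+|A(\ell')|>\tfrac23|A^*(\ell)|+\tfrac23|A^*(\ell')|,
\]
which gives $|A^*(\ell)|>2|A^*(\ell')|$. Otherwise $B(\ell)\cap B(\ell')=\emptyset$ by Claim~\ref{cl:disjoint}, and the same calculation gives $|B^*(\ell')|>2|B^*(\ell)|$. In both cases $\rho(\ell')>2\rho(\ell)$.

Hence, if the row contains $j$ links that are not expanding, then $2^{j-1}\le n^2$. So $j\le2\log n+1\le2\lambda$.
\end{proof}

Claims~\ref{cl:column} and~\ref{cl:row} give $n\le2\lambda p+4\lambda q$. This proves Theorem~\ref{thm:monotone}, and with it Theorems~\ref{thm:frame} and~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} also holds, with a different constant, for two longest paths. Add a vertex adjacent to all others; the longest paths then extend to longest cycles through the new vertex.

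Separators between longest cycles are a standard tool for finding small sets that meet all longest cycles; see \cite{GLSTY,NSTW}. They also bear on a problem of Babai~\cite{Babai}, recalled in \cite{MX}. It asks whether, in $3$-connected cubic graphs, the intersection of two longest cycles must grow with the circumference. We do not settle that problem. However, Theorem~\ref{thm:main} gives nearly linear bounds for sparse graphs that are well connected on a larger scale, where Conjecture~\ref{conj:smith} would give only a constant.

\begin{corollary}
Let $G$ be a graph with circumference $c$, and suppose that two longest cycles of $G$ share exactly $m\ge2$ vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is $2$-connected, then some set of $O(m\log^4m)$ vertices meets every longest cycle.
\item If $G$ is cubic and no set of fewer than $k\ge2$ edges separates two cycles, then $m=\Omega(r/\log^4r)$, where $r=\min\{k,c\}$.
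\item If $0<\varepsilon\le1$ and every set $U$ of at most half the vertices of $G$ has at least $\varepsilon|U|$ neighbours outside $U$, then $m=\Omega(\varepsilon c/\log^4c)$.
\end{enumerate}
All implied constants are absolute.
\end{corollary}

\begin{proof}
Let $X$ and $Y$ be the two cycles, and let $S$ be a set of $O(m\log^4m)$ vertices separating them. In (a), every longest cycle meets both $X$ and $Y$. It therefore contains an $(X,Y)$-path, and so meets $S$.

For the other parts, let $U$ be the union of the vertex sets of the components of $G-S$ that meet $X$, and put $W=V(G)\setminus(S\cup U)$. Each of $U$ and $W$ has at least $c-|S|$ vertices, and all their outside neighbours lie in $S$. In (c), the smaller of the two sets gives $|S|\ge\varepsilon(c-|S|)$, so $|S|\ge\varepsilon c/2$. Since $m\le c$, the bound follows.

In (b), at most $3|S|$ edges leave each of $U$ and $W$. In a cubic graph, a nonempty vertex set that induces a forest is left by more edges than it has vertices. So if $c>4|S|$, then both $U$ and $W$ contain cycles, and $3|S|\ge k$. In either case $|S|\ge r/4$, and the bound follows.
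\end{proof}

All the logarithms in Theorem~\ref{thm:main} originate in Theorem~\ref{thm:monotone}. A positive answer to the following question would allow constant values of $K$ and $w$ in our two reductions, and would give $s(m)=O(m)$.

\begin{problem}
Is there a constant $C$ such that, whenever $X$ is a longest cycle, every monotone $X$-frame with $p$ rows and $q$ columns has at most $C(p+q)$ links?
\end{problem}

Our proof uses only those cycles in the underlying graph of $D$ that are unions of two directed paths. A linear bound seems to require control of $X_F$ for cycles $F$ that change direction many times.

\end{document}
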